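# A short proof of the classification of Humbert surfaces of square discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Frengley's Enriques–Kodaira classification of the symmetric Hilbert modular surfaces of square discriminant, for every level and every power of the Weil pairing. The proof compares a lower bound for the geometric genus with an upper bound for the canonical degree of the boundary curve $X_1(N)$. It needs no computation of $K^2$, no classification of fixed points, and no computer.

## 1. Introduction

We work over $\mathbb C$. For $r\in(\mathbb Z/N)^\times$, let $Z_{N,r}$ be the compactified moduli space of triples $(E,E',\phi)$, where $\phi\colon E[N]\to E'[N]$ is an isomorphism raising the Weil pairing to the power $r$. Let $\tau(E,E',\phi)=(E',E,r\phi^{-1})$, and let $W_{N,r}$ be a smooth projective model of $Z_{N,r}/\tau$. Only the square class of $r$ matters, and we list least positive representatives.

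**Theorem** (Frengley [F, Theorem 1.3]). *The surface $W_{N,r}$ is*

1. *rational if $N\le14$ or $(N,r)=(15,1)$, $(15,2)$, $(15,11)$, $(16,1)$, $(16,3)$, $(16,7)$, $(18,5)$, $(20,11)$, $(24,23)$;*
2. *birational to an elliptic K3 surface if $N=17$ or $(N,r)=(16,5)$, $(18,1)$, $(20,1)$, $(20,3)$, $(21,2)$;*
3. *elliptic of Kodaira dimension $1$ if $N=19$ or $(N,r)=(15,7)$, $(21,5)$, $(22,1)$, $(24,11)$;*
4. *of general type otherwise.*

The Humbert surface $\mathcal H_{N^2}$ is birational to $W_{N,-1}$ [K, Corollary 1.8]. Taking $r=-1$ therefore gives [F, Theorem 1.1].

**Corollary.** *Up to birational equivalence, $\mathcal H_{N^2}$ is rational for $N\le16$ and $N=18,20,24$, an elliptic K3 surface for $N=17$, properly elliptic for $N=19,21$, and of general type otherwise.*

### Previous work

Hermann [H1] and Kani–Schanz [KS] classified the surfaces $Z_{N,r}$, and Hermann [H2] classified $W_{N,r}$ for prime $N$. The only proof for all $N$ that I know is Frengley's, which follows Hirzebruch's method [Hi]. It determines every fixed curve and isolated fixed point of $\tau$, and the genera of the fixed curves. It then makes two long sequences of contractions and computes $K^2$, with computer checks up to $N=6000$. Finally it exhibits thirteen elliptic configurations and treats four further cases at level 24.

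### What is new

The statement is Frengley's. The simplifications are the following.

* **Gonality replaces $K^2$.** On a minimal regular surface of Kodaira dimension one, a curve of genus at least two has canonical degree at least $p_g-1$ times its gonality. Together with a reduction on the level, this inequality for $X_1(N)$ settles all cases of general type but one.
* **No contractions are made.** We use the ramification divisor of the map to the unknown minimal model, and need only lower bounds for it. A short matrix count bounds $p_g$.
* **The boundary curve also gives six of the seven K3 cases.** A uniform argument shows that all seven have Picard number at least 18.

What remains is one table of elementary sums and eight small configurations of curves. Testing rationality on the boundary curve is Frengley's idea. Four of the eight configurations, and part of a fifth, are also his, and are verified afresh here. No result of [F] or [H2] is used.

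### Results quoted

We use textbook surface theory, the Lefschetz formulas, basic facts on modular curves and Hodge groups, and the following.

**(A)** The curve $X_1(N)$ has genus $\ge1$ for $N\ge13$ and genus $\ge2$ for $N\ge16$. Its gonality is $\ge3$ for $N=17,20$, and $\ge4$ for $N\ge21$ [IM], [JKS, §2].

**(B)** Let $N\ge5$ and put
$$h_4=\frac N2\prod_{\ell\mid N}\Bigl(1-\frac1\ell\Bigl(\frac{-4}{\ell}\Bigr)\Bigr),\qquad h_3=\frac N3\prod_{\ell\mid N}\Bigl(1-\frac1\ell\Bigl(\frac{-3}{\ell}\Bigr)\Bigr),$$
where $\ell$ runs over primes. Away from $j=j'=\infty$, the singularities of $Z_{N,r}$ are $h_4$ nodes and $h_3$ cyclic quotient points of order three. If $3\mid N$, the latter all have type $(3,r)$. Otherwise half have type $(3,1)$ and half have type $(3,2)$ [KS, Theorem 2.1].

**(C)** If the abelian variety $A_f$ of a weight two newform is of CM type, it is isogenous over $\mathbb C$ to a power of an elliptic curve (Shimura; see [R, Proposition 5.1]).

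**(D)** A projective K3 surface of Picard number $\ge13$ has an elliptic fibration with a section [Hu, Chapters 11 and 14].

## 2. The surface and its cusps

Put $X=X(N)$ and $G=\mathrm{SL}_2(\mathbb Z/N)/\pm1$. Let $\Phi$ be the set of matrices modulo $N$ of determinant $r$, up to sign. Then
$$Z=Z_{N,r}=(G\times G)\backslash(X\times X\times\Phi),\qquad (g,g')(z,w,\phi)=(gz,g'w,g'\phi g^{-1}),$$
and $\tau(z,w,\phi)=(w,z,\bar\phi)$, where $\bar\phi$ is the adjugate. If $\operatorname{tr}\phi=0$, the curve $\{(z,z,\phi)\}$ is fixed pointwise by $\tau$. We call it a *trace-zero curve*.

Fixing $\phi$ presents $Z$ as a quotient of $X\times X$ by $G$, acting freely outside a finite set. Since $X/G=\mathbb P^1$, there are no invariant holomorphic 1-forms, so $W=W_{N,r}$ is regular. Thus $W$ is rational unless its Kodaira dimension $\kappa$ is nonnegative. For $N\le4$ the curve $X$ is rational, so $W$ is unirational and hence rational. **From now on $N\ge5$.**

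Let $Y\to Z$ be the minimal resolution. The involution $\tau$ lifts to $Y$. It fixes no exceptional curve pointwise, because it exchanges the two coordinate axes at any fixed singular point. Let $\partial\subset Y$ be the reduced divisor where $j$ or $j'$ is infinite. Let $C\cong X_1(N)$ be the strict transform of $\{j'=\infty\}$. Note that $\tau C\ne C$.

A *cusp* is a point $x=(\infty,\infty,\phi)$ of $Z$. These points are the cusps of the curve $C$. Write
$$\phi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad d=\gcd(\gamma,N),\qquad q\equiv\alpha/\delta\equiv\alpha^2/r \pmod d,\quad 0\le q<d.$$
The cusp is determined by $\pm(\alpha\bmod d,\gamma)$. So for any function $F$ of the type $(d,q)$,
$$\sum_xF(d,q)=\frac12\sum_{d\mid N}\varphi(N/d)\sum_{a\in(\mathbb Z/d)^\times}F(d,ra^2).\tag{1}$$
Let $c_1=\sum_x1$, and let $c=\frac12N^2\prod_{\ell\mid N}(1-\ell^{-2})$ be the number of cusps of $X$. There are $N/d$ cusps of $X$ above $x$. By the symmetry $d\leftrightarrow N/d$ in (1),
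$$\sum_xN/d=\sum_xd=c.\tag{2}$$

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $u=e^{2\pi iz/N}$ and $v=e^{2\pi iw/N}$. Solving $T^b\phi=\phi T^a$ shows that, near $x$, the surface $Z$ is the quotient of the $(u,v)$-plane by $(u,v)\mapsto(\zeta u,\zeta^qv)$, where $\zeta^d=1$. Its resolution is a Hirzebruch–Jung chain joining $C$ to $\tau C$, which is empty if $d=1$. We need four facts.

**(a)** At the point of $C$ above $x$, local coordinates on $Y$ are $y_1=u^d$ and $y_2=v/u^q$. Here $C=\{y_2=0\}$ and $\partial=\{y_1y_2=0\}$. The form $\frac{du}u\wedge\frac{dv}v$ generates $K_Y+\partial$ above $x$.

**(b)** Write $[a,b]$ for a chain curve on which $j$ and $j'$ have poles of orders $a$ and $b$. Thus $\tau[a,b]=[b,a]$. For $d=N$, the labels are the lattice points between $(0,N)$ and $(N,0)$ on the boundary of the convex hull of
$$\{(a,b)\in\mathbb Z_{\ge0}^2\smallsetminus0:\ b\equiv qa \bmod N\}.$$
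A chain curve has self-intersection $-e$, and canonical degree $e-2$, when its two neighbours add up to $e(a,b)$.

**(c)** If $q\equiv-1\pmod d$, then $\operatorname{tr}(T^b\phi)=0$ for $d$ values of $b$ modulo $N$. So $d$ distinct lines $v=\zeta u$ map to trace-zero curves. In this case the chain consists of $d-1$ curves of self-intersection $-2$.

**(d)** A cusp fixed by $\tau$ has $\delta\equiv\pm\alpha$, hence $q\equiv\pm1\pmod d$.

## 3. A lower bound for the geometric genus

Let $s(q,d)$ be the Dedekind sum. In the holomorphic Lefschetz formula for $\chi=\chi(\mathcal O_Z)$, the identity of $G$ contributes
$$\frac{(g(X)-1)^2}{|G|}=\frac{c(N-6)^2}{144N}.$$
A singular point of type $(d,q)$ contributes
$$\frac1d\sum_{\zeta^d=1,\ \zeta\ne1}\frac1{(1-\zeta)(1-\zeta^q)}=\frac{d-1}{4d}-s(q,d).$$
By (B) and (2) we obtain, as in [KS],
$$\chi=\frac{c(N-12)}{144}+\frac{c_1}4+\frac{h_4}8+\frac{(3-\epsilon)h_3}{18}-\sum_xs(q,d),\tag{3}$$
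where $\epsilon=\left(\frac r3\right)$ if $3\mid N$, and $\epsilon=0$ otherwise.

Let $\sigma$ be the number of scalar elements of $\Phi$, and $t$ the number of elements of trace zero. Then $2t$ counts the solutions of $\alpha^2+\beta\gamma\equiv-r\pmod N$. It is therefore a product of local factors over $\ell^e\parallel N$:

* for odd $\ell$, the factor is $\ell^{2e}\bigl(1+\frac1\ell\left(\frac{-r}\ell\right)\bigr)$;
* for $\ell^e=2$, it is $4$;
* for $\ell^e=4$, it is $12$ or $20$ for $r\equiv1$ or $3\pmod 4$;
* for $\ell^e=2^e\ge8$, it is $4^e$ times $\frac34,1,\frac34,\frac32$ for $r\equiv1,3,5,7\pmod8$.

**Proposition 1.** *We have $p_g(W)\ge p$, where*
$$p=\Bigl\lceil\frac\chi2-\frac{t(N-6)}{24N}+\frac\sigma4\Bigr\rceil-1.\tag{4}$$

*Proof.* Let $\theta$ be the trace of $\tau$ on $H^{2,0}(Z)$. Its trace on $H^{1,1}(Z)=H^{1,1}(X\times X)^G$ is zero, because it exchanges the four Künneth summands in pairs. So the fixed locus has Euler number $e(Z^\tau)=2+2\theta$. Since $p_g(W)=\frac12(\chi-1+\theta)$, we get
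$$1+p_g(W)=\tfrac12\chi+\tfrac14e(Z^\tau).$$

The fixed locus lies over the diagonal $j=j'$. Let $H\subset G$ be the stabiliser of a point of $X$ above $j$. Its order $h$ is $2,3,N$ for $j=1728,0,\infty$, and $1$ otherwise. The fibre of $Z$ over $(j,j)$ is $H\backslash\Phi/H$. By Burnside's lemma, the number of its points fixed by $\tau$ is
$$h^{-2}\,\#\{(\phi,a,b)\in\Phi\times H^2:\bar\phi=a\phi b\}.$$
Taking $\phi b$ as a new variable turns this into $\nu_h/h$, where $\nu_h=\#\{\phi:\bar\phi\in H\phi\}$. Hence
$$e(Z^\tau)=-\nu_1+\frac{\nu_2}2+\frac{\nu_3}3+\frac{\nu_N}N.$$

A matrix equals its adjugate exactly when $\alpha=\delta$ and $2\beta=2\gamma=0$. Up to sign there are $\sigma$ such matrices for odd $N$, and $4\sigma$ for even $N$. So $\nu_1\le t+4\sigma$. Every $\nu_h$ counts the elements counted by $\nu_1$, and also the scalar multiples of elements of $H$. Therefore
$$\nu_2\ge\nu_1,\qquad \nu_3\ge\nu_1+2\sigma,\qquad\nu_N\ge t+N\sigma.$$
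It follows that $e(Z^\tau)\ge-t/6+t/N+\sigma$. ∎

## 4. The canonical degree of the boundary

In Sections 4 and 5 we assume $\kappa\ge0$. The quotient $Y/\tau$ has only nodes. Take $W$ to be its minimal resolution, and let $S$ be the minimal model of $W$. Let $R\ge0$ be the ramification divisor of $Y\dashrightarrow S$, and put
$$L=K_Y-R.$$

Choose $l$ with $|lK_S|$ free. The $(-2)$-curves over the nodes of $Y/\tau$ have $K_W$-degree zero, hence $K_S$-degree zero. So the morphism defined by $|lK_S|$ factors through $Y/\tau$, and $|lK_S|$ pulls back to a free subsystem of $|lL|$. In particular $L$ is nef.

For a curve $B\subset Y$, the number $L\cdot B$ is the $K_S$-degree of its push-forward. It is even if $\tau$ acts nontrivially on $B$. Call $B$ *null* if $L\cdot B=0$.

The components of $R$ are the curves fixed pointwise by $\tau$ and the curves contracted in $S$. The latter are null. This gives the following rule.

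**Rule.** *Let $B$ be an irreducible curve not fixed pointwise, and let $0\le R'\le R$ with $B\not\subset R'$. Then*
$$0\le L\cdot B\le\max\{0,(K_Y-R')\cdot B\},$$
*and $B\subset R$ if $(K_Y-R')\cdot B<0$.*

For example, an exceptional $(-2)$-curve of $Y\to Z$ is null, and it lies in $R$ as soon as it meets $R$. An exceptional $(-3)$-curve that meets $R$ is null. Let $R_0$ be the reduced sum of the trace-zero curves and the chains with $q\equiv-1$. By (c), we have $R_0\le R$.

**Proposition 2.** *Let $a\ge1$ be the coefficient of $C$ in $R+\partial$. There are integers $n_x\equiv-aq\pmod d$ such that*
$$0\le L\cdot C\le\frac c6-\sum_x\frac{n_x}d,\qquad n_x\ge a+i_x.$$
*Here $i_x$ is the intersection number at the origin of the $(u,v)$-plane between $\{v=0\}$ and the branches of $R$ other than the axes. In particular, $i_x\ge d$ if $q\equiv-1\pmod d$.*

*Proof.* Pull back a general $l$-canonical form on $S$ and write it as $f\cdot(\frac{du}u\wedge\frac{dv}v)^l$. As a section of $l(K_Y+\partial)$ it has divisor $l(R+\partial)+M$, where $M\in|lL|$ avoids the cusps of $C$.

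The leading coefficient $f_0=(f/v^{la})|_{v=0}$ is a nonzero modular form of weight $2l$ on $\Gamma(N)$. It therefore has $lNc/6$ zeros on $X$. The map $X\to C$ has degree $N$, so at least $N\,M\cdot C=Nl\,L\cdot C$ of these zeros are not at cusps.

In the coordinates (a), $f$ is a unit times $(y_2^ag)^l$ for some $g$. If $g(y_1,0)$ has order $e$, then $f_0$ has order $ln_x$ in $u$, where $n_x=de-aq$. This holds at each of the $N/d$ cusps above $x$. Counting zeros gives the first inequality.

Finally, $f$ is holomorphic in $(u,v)$. Since $R$ is $\tau$-invariant, $f$ is divisible by $(uv)^{la}$. It is also divisible by the $l$-th power of the equation of each other branch of $R$. Hence $n_x\ge a+i_x$. The last assertion follows from (c). ∎

**The levels $N\le12$.** We always have $n_x\ge2$. Indeed, $n_x=1$ would force $a=1$ and $q\equiv-1$, and then $i_x>0$. By (2),
$$0\le L\cdot C\le c/6-2c/N.$$
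For $N=12$ the second inequality is strict, because $n_x\ge3$ when $d=2$. So $\kappa\ge0$ forces $N\ge13$, and **$W$ is rational for $N\le12$.**

From now on $N\ge13$. Then $C$ is neither fixed nor rational, so $C\not\subset R$ and $a=1$. Its image $\bar C\subset S$ is birational to $X_1(N)$. Let $n(d,q)$ be the least integer $\ge2$ congruent to $-q$ modulo $d$. Proposition 2 gives
$$0\le K_S\cdot\bar C\le k,\qquad\text{where}\quad k=\frac c6-\sum_x\frac{n(d,q)}d.\tag{5}$$

**Proposition 3.** *Let $N\ge16$, and let $\operatorname{gon}$ be the gonality of $X_1(N)$.*

1. *If $p\ge2$ and $k<(p-1)\operatorname{gon}$, then $S$ is of general type.*
2. *Let $p\ge1$. If $K_S\cdot\bar C=0$, or if $K_S\cdot\bar C\le1$ and $\operatorname{gon}\ge3$, then $S$ is a K3 surface.*
3. *If $W_{N',r}$ is not rational for some proper divisor $N'$ of $N$, then $W_{N,r}$ is of general type.*

*Proof.* Suppose that $\kappa=1$. The base of the elliptic fibration is $\mathbb P^1$. If $\mathfrak f$ is a fibre and the $m_i$ are the multiplicities of the multiple fibres, Kodaira's formula reads
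$$K_S\equiv\Bigl(p_g-1+\sum(1-1/m_i)\Bigr)\mathfrak f.\tag{6}$$
The curve $\bar C$ has genus $\ge2$, so it is not in a fibre. Hence $\mathfrak f\cdot\bar C\ge\operatorname{gon}$. This proves part 1, since $p_g\ge2$ implies $\kappa\ge1$.

In part 2, adjunction gives $\bar C^2>(K_S\cdot\bar C)^2$, because $\operatorname{gon}\ge3$ implies genus $\ge3$. The Hodge index theorem then gives $K_S^2=0$. If $\kappa=1$, the coefficient in (6) is positive and hence at least $\frac12$. This gives $K_S\cdot\bar C\ge\frac12\operatorname{gon}$, a contradiction. So $\kappa=0$, and a minimal regular surface with $\kappa=0$ and $p_g\ge1$ is K3.

For part 3, pull back a nonzero pluricanonical form from $W_{N',r}$. The map $Z_{N,r}\to Z_{N',r}$ is ramified along $C$, where it is given by $v\mapsto v^{N/N'}$. Since $C\not\subset R$, we obtain a nonzero pluricanonical form on $S$ that vanishes on $\bar C$. When $\kappa\le1$, a pluricanonical divisor contains no curve of genus $\ge2$. ∎

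## 5. Modular curves

The form $(\eta(z)\eta(w))^{24}(dz\wedge dw)^6$ is invariant. As a section of $6(K_Y+\partial)$, its divisor is $j^*\infty+j'^*\infty$ minus an effective divisor over the singular points in (B). This is Hermann's canonical formula [H1].

Let $B$ be a $\tau$-invariant curve, not fixed pointwise, on which $j$ has degree $\mu>0$. Then $(K_Y+\partial)\cdot B\le\mu/3$, so
$$(K_Y-R_0)\cdot B\le\mu/3-(\partial+R_0)\cdot B.\tag{7}$$

Each point of the normalisation of $B$ that is a cusp, or lies on a trace-zero curve, contributes at least $1$ to $(\partial+R_0)\cdot B$.

Some cusps contribute more. Consider the branch $w=mz$ at a cusp with $d\ge3$ and $q\equiv m\pmod d$. By (a), its equation is $y_2=y_1^{\lfloor m/d\rfloor}$. It meets the first curve of the chain, and does so on $C$ when $m>d$. That first curve lies in $R_0$ when $m\equiv-1$. So this branch contributes at least
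$$1+\lfloor(m+1)/d\rfloor.\tag{8}$$

Let $m\ge5$ be in the square class of $r$ modulo $N$. For each $\lambda$ with $\lambda^2m\equiv r$, let $F_m\subset Y$ be the curve of triples $(E,E',\lambda\psi)$, where $\psi$ is a cyclic $m$-isogeny. We use the same name for all choices of $\lambda$. Each $F_m$ is $\tau$-invariant and has normalisation $X_0(m)$. Its intersections come from three sources.

* **Trace-zero curves.** If $\operatorname{End}E$ has discriminant $-4m$ or $-m$, then $(E,E,\lambda\sqrt{-m})$ is a smooth point of $Z$ on a trace-zero curve. The number of these points is the sum of class numbers $f_m=h(-4m)+h(-m)$, with $h(-m)=0$ unless $m\equiv3\pmod4$.
* **Cusps.** For each factorisation $m=ab$, the curve $F_m$ has the branch $w=(bz+1)/a$, at a cusp with $d=N$ and $q\equiv b/a$. Every cusp of this type arises for some $\lambda$. The branch meets the chain curve labelled $(a,b)/\gcd(a,b)$, if there is one.
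* **CM points.** Let $\xi,\xi'$ be primitive elements of an imaginary quadratic order $\mathcal O$, of norms $m,m'$. If $\xi'$ is an integer multiple of $\xi$ modulo $N$, then $F_m$ and $F_{m'}$ meet on $Z$ at $(\mathbb C/\mathcal O,\mathbb C/\mathcal O,\lambda\xi)$.

Let $\nu$ be the number of cusps of $X_0(m)$, and put $b_m=\lfloor\mu/3\rfloor-\nu-f_m$. Applying (8) to the branch $w=mz$ and its image under $\tau$ gives
$$(K_Y-R_0)\cdot F_m\le b_m-2\lfloor(m+1)/N\rfloor.\tag{9}$$

| $m$ | 5 | 6, 8, 9 | 11 | 13 | 15 | 17 | 18 | 19 | 20, 27 | 21 | 23 | 24 | 25 | 29 | 41 | 47 | 59 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mu$ | 6 | 12 | 12 | 14 | 24 | 18 | 36 | 20 | 36 | 32 | 24 | 48 | 30 | 30 | 42 | 48 | 60 |
| $\nu$ | 2 | 4 | 2 | 2 | 4 | 2 | 8 | 2 | 6 | 4 | 2 | 8 | 6 | 2 | 2 | 2 | 2 |
| $f_m$ | 2 | 2 | 4 | 2 | 4 | 4 | 2 | 4 | 4 | 4 | 6 | 4 | 2 | 6 | 8 | 10 | 12 |
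| $b_m$ | −2 | −2 | −2 | 0 | 0 | 0 | 2 | 0 | 2 | 2 | 0 | 4 | 2 | 2 | 4 | 4 | 6 |

By the Rule,
$$F_m\subset R\quad\text{for } m=5,6,8,9,11,\quad\text{and for } m=19,23\text{ when } N\le m+1.\tag{10}$$

## 6. All but eight cases

### The numbers

For the pairs in part 1 of the Theorem with $N\ge13$, formula (5) gives the following values.

| $N$ | 13 | 14 | 15 | 16 | 18 | 20 | 24 |
|---|---|---|---|---|---|---|---|
| $r$ | 1, 2 | 1, 3 | 1, 2, 11 | 1, 3, 7 | 5 | 11 | 23 |
| $k$ | −2, −1 | −2, −3 | −2, −2, −4 | −1, −1, −3 | −2 | −1 | 0 |

The main table evaluates (3), (4) and (5) for all other pairs with $N\le24$, and for the larger pairs that we need.

| $N$ | $r$ | $\chi$ | $t$ | $p$ | $k$ |
|---|---|---|---|---|---|
| 15 | 7 | 9 | 60 | 2 | 2 |
| 16 | 5 | 9 | 96 | 1 | 1 |
| 17 | 1, 3 | 11, 11 | 153, 136 | 1, 1 | 3, 4 |
| 18 | 1 | 9 | 108 | 1 | 1 |
| 19 | 1, 2 | 15, 16 | 171, 190 | 2, 2 | 7, 7 |
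| 20 | 1, 3, 13 | 13, 15, 17 | 180, 200, 120 | 1, 1, 4 | 1, 2, 6 |
| 21 | 1, 2, 5, 10 | 16, 18, 26, 24 | 126, 252, 336, 168 | 4, 1, 2, 6 | 8, 4, 4, 10 |
| 22 | 1, 7 | 18, 24 | 220, 264 | 2, 3 | 6, 7 |
| 23 | 1, 5 | 24, 33 | 253, 276 | 4, 7 | 15, 17 |
| 24 | 1, 5, 7, 11 | 14, 26, 26, 30 | 144, 288, 288, 384 | 3, 3, 3, 2 | 6, 6, 6, 4 |
| 24 | 13, 17, 19 | 22, 26, 26 | 144, 288, 192 | 6, 3, 6 | 10, 6, 10 |
| 25 | 1, 2 | 37, 37 | 375, 250 | 6, 10 | 16, 21 |
| 26 | 1, 5 | 34, 34 | 364, 312 | 5, 6 | 13, 15 |
| 27 | 1, 2 | 43, 47 | 243, 486 | 13, 7 | 24, 18 |
| 28 | 1, 3, 5, 11 | 39, 48, 44, 43 | 252, 560, 336, 420 | 11, 5, 10, 7 | 18, 13, 17, 16 |
| 29 | 1, 2 | 60, 60 | 435, 406 | 15, 16 | 34, 35 |
| 30 | 1, 11, 17 | 40, 58, 50 | 360, 720, 480 | 8, 4, 8 | 14, 10, 16 |
| 31 | 1, 3 | 70, 79 | 465, 496 | 19, 22 | 41, 43 |
| 32 | 1, 3, 7 | 56, 64, 76 | 384, 512, 768 | 15, 14, 11 | 28, 28, 24 |
| 33 | 1, 2, 5, 7 | 81, 89, 85, 85 | 330, 792, 660, 396 | 29, 17, 19, 28 | 42, 34, 36, 42 |
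| 35 | 1, 2, 3, 6 | 100, 104, 112, 116 | 630, 420, 560, 840 | 28, 37, 36, 28 | 44, 52, 52, 46 |
| 36 | 5, 11 | 91, 101 | 648, 1080 | 22, 12 | 31, 25 |
| 37 | 1, 2 | 132, 132 | 703, 666 | 41, 42 | 68, 69 |
| 39 | 1, 2, 7, 14 | 133, 137, 149, 153 | 546, 936, 468, 1092 | 47, 35, 57, 37 | 64, 58, 70, 58 |
| 40 | 11, 31 | 134, 150 | 960, 1440 | 32, 23 | 44, 40 |
| 45 | 1, 2, 11 | 203, 213, 237 | 810, 1080, 1620 | 72, 67, 59 | 82, 82, 76 |
| 48 | 23 | 252 | 2304 | 41 | 60 |

For example, take $(22,7)$. Here $c=180$, $c_1=20$, $h_4=h_3=12$, and the Dedekind sums add up to $-3$. So
$$\chi=\tfrac{25}2+5+\tfrac32+2+3=24,\qquad t=\tfrac12\cdot4\cdot132=264,\qquad p=12-8-1=3.$$
There are five cusps for each of $d=1,2,11,22$, and
$$k=30-5\cdot2-5\cdot\tfrac32-\tfrac{12+3+4+5+9}{11}-\tfrac{23+3+5+9+15}{22}=7.$$
As a check, for $N\le33$ the numbers $\chi-1$, $p$ and $k$ agree with the two geometric genera and the boundary degree tabulated in [F].

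### Rational and K3 surfaces

If $k<0$, then (5) is impossible, so $W$ is rational.

For seven more pairs we assume $\kappa\ge0$ and use Proposition 2 together with (10). A curve $F_m\subset R$ has the branch $v=u^m$. It therefore adds $m$ to $i_x$ at every cusp with $d=N$ and $q\equiv m$. Since $n_x\equiv-q\pmod N$, the lower bound for $n_x$ improves as follows.

| $(N,r)$ | improvement | $K_S\cdot\bar C\le$ |
|---|---|---|
| $(24,23)$ | $F_{23}$ and the 24 lines in (c): $25\to49$ at four cusps | −4 |
| $(17,1)$ | $F_9$: $8\to25$; $F_{19}$: $15\to32$ | 1 |
| $(17,3)$ | $F_{11}$: $6\to23$; $F_6$ and $F_{23}$: $11\to45$ | 1 |
| $(18,1)$ | $F_{19}$: $17\to35$ | 0 |
| $(20,1)$ | none needed | 1 |
| $(20,3)$ | $F_{23}$: $17\to37$ at two cusps | 0 |
| $(21,2)$ | $F_{11}$: $10\to31$; $F_{23}$: $19\to40$; each at two cusps | 0 |

The first row is a contradiction, which completes part 1 of the Theorem. In the other six rows, $S$ is K3 by Proposition 3(2) and (A).

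### General type

Every pair in the main table with $p\ge3$ satisfies $k<4(p-1)$, except $(23,1)$. The only one with $N<21$ is $(20,13)$, and it satisfies $k<3(p-1)$. By Proposition 3(1) and (A), all these pairs except possibly $(23,1)$ are of general type.

Now let $N\ge25$. By induction and Proposition 3(3), we may assume that $(N',r)$ is listed in part 1 for every proper divisor $N'$ of $N$. Considering the largest proper divisor shows that either $(N,r)$ is in the main table, or $N$ is a prime $\ge41$, or
$$N\in\{49,55,65,77,91,121,143,169\}.$$

For the last two possibilities we use
$$s(q,d)\le s(1,d)=\frac d{12}-\frac14+\frac1{6d},\qquad t\le\frac{cN}{\varphi(N)},\qquad k\le\frac c6-\frac{2c}N.$$
The first of these is the Cauchy–Schwarz inequality. With (2), (3) and (4), they give
$$4(p-1)-k\ge c\beta_N+c_1-8,\qquad\beta_N=\frac{N-36}{72}+\frac5{3N}-\frac{N-6}{6\varphi(N)}.$$
Here $c_1\ge\varphi(N)\ge40$. For $N=41,43$ we have $c\beta_N>-31$. For $N=49$ and for primes $N\ge47$ we have $\beta_N>0$. The same holds for the other listed values, since they satisfy $N\ge55$ and $N/\varphi(N)\le11/8$. Thus $k<4(p-1)$ in every case.

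This proves part 4, except for $(23,1)$.

## 7. The remaining eight cases

These are $(16,5)$, $(23,1)$ and the six pairs in part 3. All have $p\ge1$. The six pairs in part 3 have $p=2$, so for them it suffices to prove $\kappa\le1$.

**Lemma 4.** *Let $D\subset W$ be a nonempty reduced union of images of null curves. If every component $D_i$ satisfies $D_i\cdot(D-D_i)\ge2$, then $\kappa\le1$. If moreover one of these inequalities is strict, then $\kappa=0$.*

*Proof.* We may assume that $D$ is connected. Then
$$p_a(D)=1+\sum_i\Bigl(p_a(D_i)-1+\tfrac12D_i\cdot(D-D_i)\Bigr)$$
is at least $1$, respectively at least $2$. Blowing down does not decrease the arithmetic genus. So the image $\bar D\subset S$ is a curve with $K_S\cdot\bar D=0$ and $\bar D^2\ge0$, respectively $\bar D^2>0$. The Hodge index theorem gives $K_S^2=0$, respectively $K_S\equiv0$. ∎

In each case below, $D$ consists of the images of all curves with the names displayed. A dash means that the curves meet above a cusp, as described in Sections 2 and 5. The symbol $\bullet$ means that they meet at a CM point, certified by a congruence in $\mathbb Z[i]$ or in $\mathbb Z[\omega]$, where $\omega=\frac12(1+\sqrt{-11})$. For $\mathbb Z[i]$ the point is a node of $Z$, and we include its null $(-2)$-curve in $D$.

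Unless we say otherwise, each $F_m$ displayed is null by (9), and each chain curve is null because it is a $(-2)$-curve by (b).

The intersections persist on $W$, because none is at an isolated fixed point of $\tau$. Indeed:

* chains with $q\not\equiv\pm1$ are disjoint from their images, by (d), and so are the curves $[1,20]$ and $[2,22]$ used below;
* the nodes used are not fixed, because $\bar\xi\not\equiv i^e\xi\pmod N$ for $\xi=4+i$ or $3+2i$ and any $e$;
* at a smooth fixed point of $Z$, the involution exchanges the two axes, so it is a reflection.

The cycles for $(21,5)$, $(24,11)$, $(22,1)$ and $(15,7)$, and the first cycle for $(16,5)$, were found by Frengley.

**The pair $(19,1)$.** Take
$$F_{17}\bullet F_{25}\bullet F_{47}-[1,9]-[3,8]-\cdots-[17,1]-F_{17}.$$
The congruences are $4(4+i)\equiv-3+4i$ and $7(1-3\omega)\equiv7-2\omega$. The $(-3)$-curve $[1,9]$ meets $F_9\subset R$, so it is null. Hence $\kappa\le1$.

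**The pair $(19,2)$.** Take
$$F_{15}-[3,5]-[1,8]-F_{27}\bullet F_{59}-F_{21}-[7,3]-[11,2]-[15,1]-F_{15}.$$
The congruence is $-2(7+\omega)\equiv5-2\omega$. Both $F_{59}$ and $F_{21}$ pass through $C\cap[1,2]$. The $(-3)$-curve $[1,8]$ meets $F_8\subset R$. Hence $\kappa\le1$.

**The pair $(21,5)$.** Take
$$F_{17}\bullet F_{41}-[1,20]-F_{20}-[5,4]-[9,3]-[13,2]-[17,1]-F_{17},$$
using $-4(4+i)\equiv5-4i$. Hence $\kappa\le1$.

**The pair $(16,5)$.** Take the chain $[1,5]-[4,4]-[7,3]-[10,2]-[13,1]$, together with
$$[1,5]-F_{21}-[7,3]\qquad\text{and}\qquad[13,1]-F_{13}\bullet F_{29}-[13,1].$$
The congruence is $7(3+2i)\equiv5-2i$.

We must show that the $(-4)$-curve $[1,5]$ is null. It meets $F_5$, so it suffices to show that $F_5$ has multiplicity $e\ge2$ in $R$. We have $K_Y\cdot F_5\le6/3-2=0$, so $F_5^2\ge-2$ by adjunction. The curve $F_5\subset R$ passes through the node given by $2+i$, so the $(-2)$-curve over that node lies in $R$. Also $F_5$ meets the trace-zero curves twice. Hence $0\le L\cdot F_5\le2e-3$, as required.

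The curve $[7,3]$ has three neighbours. So $\kappa=0$, and $S$ is K3.

**The pair $(23,1)$.** Here $p_g\ge4$. Suppose that $\kappa=1$. By (6), every curve with $L\cdot B\le2$ is then null. This applies to $F_{18}$ and $F_{24}$ by (9). It also applies to the $(-4)$-curve $[1,6]$, and to the $(-5)$-curve $[2,3]$, which meets $F_6\subset R$. Take
$$F_{24}-[1,6]-F_6-[2,3]-F_{24}$$
together with
$$[2,3]-[9,2]-F_{18}-[18,1]-[13,2]-[8,3]-F_{24}.$$
The curve $F_{24}$ has three neighbours, so Lemma 4 gives $\kappa=0$. This contradiction shows that $\kappa=2$.

**A twist for even $N$.** Let $m\equiv3\pmod 4$ be a prime with $m>3$. Define $F'_m$ like $F_m$, but with $\phi=\lambda\psi(1+\frac N2\varepsilon)$, where $\varepsilon$ is one of the three nonzero nilpotent endomorphisms of $E[2]$. This curve is $\tau$-invariant, has normalisation $X_0(2m)$, and has $\mu=3(m+1)$.

Its four cusps are two branches $w=mz$, with $d=N$ and $d=N/2$, and their images under $\tau$. For $\psi=\sqrt{-m}$, the trace of $\phi$ vanishes for all three $\varepsilon$ in discriminant $-m$, and for one $\varepsilon$ in discriminant $-4m$. This gives $3h(-m)+h(-4m)$ points on trace-zero curves: six for $m=11$ and twelve for $m=23$.

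**The pair $(24,11)$.** For $F'_{11}$, the bound from (7) and (8) is $12-6-2(1+2)=0$. So $F'_{11}$ is null. Take
$$F'_{11}-[1,11]-[3,9]-\cdots-[11,1]-F'_{11}-[2,22]-F'_{11}.$$
The $(-3)$-curves $[1,11]$ and $[11,1]$ meet $F_{11}\subset R$. Each $[2,22]$ is the first curve of a chain with $d=12$. It meets two distinct curves $F'_{11}$, those with multipliers $\lambda$ and $13\lambda$. Hence $\kappa\le1$.

**The pair $(22,1)$.** For $F'_{23}$, the bound is $24-12-2(2+3)=2$. This curve also meets $F_{23}\subset R$, at $C\cap[1,1]$. Since $L\cdot F'_{23}$ is even, $F'_{23}$ is null. So is $F_{27}$, by (9).

Let $\operatorname{End}E=\mathbb Z[\sqrt{-5}]$ and $\xi=4\pm11\sqrt{-5}$, of norm $23\cdot27$. Factor $\xi=\hat\psi_{23}\psi_{27}$, where $\psi_{23},\psi_{27}\colon E\to E'$ are cyclic of the indicated degrees. On $E[22]$ we have
$$\psi_{27}=\psi_{23}\,\xi=15\,\psi_{23}(1+11\varepsilon),\qquad\varepsilon=1+\sqrt{-5}.$$
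So this point of $F_{27}$ lies on $F'_{23}$. The two curves $E$ and the two signs give four distinct points of $X_0(27)$. The images of $F_{27}$ and $F'_{23}$ in $W$ therefore have intersection number at least two. Hence $\kappa\le1$.

**The pair $(15,7)$.** We use two irreducible $\tau$-invariant curves, neither fixed pointwise.

Let $B_1$ consist of the triples $(E,E,\phi)$ with $\phi\equiv1\pmod3$ and $\operatorname{tr}\phi\equiv0\pmod5$. It has $\mu=20$ and four cusps. Take $j(E)=1728$, with $i=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $\phi\equiv\left(\begin{smallmatrix}2&2\\2&-2\end{smallmatrix}\right)\pmod5$. This is a smooth point of $Z$, since $i\phi\ne\pm\phi i$. It lies on a trace-zero curve, since $\operatorname{tr}(i\phi)=0$. The bound (7) is then at most $\frac{20}3-4-1<2$, so $B_1$ is null by parity.

Let $B_7$ consist of the triples $(E,E',\psi g)$, where $\deg\psi=7$, $g\equiv1\pmod5$, and $g\bmod3$ is one of the six elements of order four in the quaternion group $Q_8\subset\mathrm{SL}_2(\mathbb F_3)$. It has $\mu=48$. It has four cusps, each with $d=5$ and each contributing at least $2$ by (8).

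For $E$ of discriminant $-7$ or $-28$, take $\psi=\sqrt{-7}$. Modulo 3 this is itself an element of order four in $Q_8$. The four choices $g\not\equiv\pm\psi\pmod3$ give $\operatorname{tr}(\psi g)=0$. Thus the bound (7) is at most $16-8-8=0$, and $B_7$ is null.

The choices $g\equiv\pm\psi\pmod 3$ give points of $B_1$. So $B_1$ and $B_7$ meet over two different values of $j$, and $\kappa\le1$.

This completes parts 3 and 4, and shows that all seven surfaces in part 2 are birational to K3 surfaces.

## 8. The K3 surfaces are elliptic

**Proposition 5.** *A projective K3 surface $S$ that is rationally dominated by $X(N)\times X(N)$ has Picard number at least 18.*

*Proof.* Let $H$ be the transcendental part of $H^2(S,\mathbb Q)$. It is an irreducible Hodge structure with $h^{2,0}=1$, and it embeds in $H^1(X)\otimes H^1(X)$. Since $X_1(N^2)$ dominates $X$, it embeds in $H^1(A_f)\otimes H^1(A_g)$ for some weight two newforms $f,g$. We show that $\dim H\le4$.

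If $A_f$ and $A_g$ are both of CM type, this follows from (C). Suppose that $A_f$ is not, and let $\mathcal G$ be the Hodge group of $A_f\times A_g$. It is connected and reductive.

The Hecke fields split $H^1(A_f,\mathbb C)$ and $H^1(A_g,\mathbb C)$ into $\mathcal G$-stable planes, each of type $(1,0)+(0,1)$. The exterior square of each $H^1$ over its Hecke field is thus purely of type $(1,1)$. So $\mathcal G$ acts on each plane with determinant one, hence through a torus or through all of $\mathrm{SL}_2$. The planes $V$ belonging to $f$ are Galois conjugate, and the Hodge group of $A_f$ is not commutative. So $\mathcal G$ acts on each of them through $\mathrm{SL}(V)$.

Let $V'$ be a plane belonging to $g$. If $\mathcal G$ acts on $V'$ through a torus, then $V\otimes V'$ is a sum of two twists of $V$. Otherwise, by Goursat's lemma, $V\otimes V'$ is irreducible or is $\operatorname{Sym}^2V\oplus\mathbb C$. In every case, each nontrivial irreducible constituent $U$ satisfies
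$$\dim U\le2\bigl(h^{2,0}(U)+h^{0,2}(U)\bigr).$$
The representation $H_{\mathbb C}$ has no trivial constituent, because $H$ contains no nonzero Hodge class. Summing over its constituents gives $\dim H\le4$. ∎

By (D), each of the seven K3 surfaces has an elliptic fibration with a section. This completes the proof of the Theorem. ∎
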